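# Composable equivalences and the Hadzihasanovic conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove A. Hadzihasanovic's conjecture that the chain complex of polarised noncrossing partitions is the linearisation of a contractible, self-dual polygraph, together with its analogue in every finite dimension. This gives an explicit and symmetric notion of coherent equivalence in strict $n$-categories for all $n\leqslant\omega$. These equivalences moreover have a strictly associative composition.

The polygraph is obtained from the walking arrow by a sequence of functors built out of the Gray tensor product. Following a method of S. Henry, we control these functors by counting cells, without computing sources and targets. We also show that the strict $3$-category generated by a biadjoint biequivalence in the sense of N. Gurski is contractible.

## 1 Introduction

In [Lac04], S. Lack used the $2$-category freely generated by an adjoint equivalence between two objects $s$ and $t$. It is *coherent*, meaning contractible, so the data witnessing that an arrow is invertible are essentially unique. It is also *self-dual*, meaning that it has an involution exchanging $s$ and $t$. One dimension higher, N. Gurski [Gur12] introduced biadjoint biequivalences. The coherence of the corresponding $3$-category is described as conjectural in [Had26].

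For strict $\omega$-categories, V. Ozornova and M. Rovelli [OR24] proposed a polygraph with finitely many cells in each dimension, and it was proved contractible in [HLOR25]. It gives each arrow separate left and right inverses, so it is not self-dual. The small object argument does produce self-dual contractible polygraphs, but gives no useful list of cells.

In [Had26], A. Hadzihasanovic proposed such a list. He defined a chain complex $E$ with basis $s,t$ in degree $0$ and a basis of $2^kC_{k-1}$ "polarised noncrossing partitions" in degree $k>0$, where $C_k$ is the Catalan number. He conjectured that $E$ is the linearisation of a coherent self-dual polygraph $\omega E$. He also conjectured that the stages $E^{(n)}$ of a filtration of $E$ lift to $\omega$-categories $nE$ whose $n$-truncations are coherent and self-dual. He proved that these complexes are acyclic, lifted $E^{(0)}$ and $E^{(1)}$, and constructed some further families of cells. We know of no other progress on the question.

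Our purpose is to prove this conjecture for all $n\leqslant\omega$.

**1.0.1. Theorem :** *There are polygraphs $0E\subset 1E\subset 2E\subset\cdots$, with union $\omega E$, such that for every $n\leqslant\omega$:*

1. *The cells of $nE$ are $s$, $t$ and the polarised noncrossing partitions of level at most $n$. This identifies the linearisation of $nE$ with $E^{(n)}$.*
2. *If $n\geqslant1$, then $nE$ has an involution exchanging $s$ and $t$. These involutions commute with the inclusions.*
3. *The truncation $\tau_n(nE)$ is contractible. In particular $\omega E$ is contractible.*
4. *There is a strictly coassociative and counital map $nE\to nE\vee nE$, where the two copies are glued end to end. It extends the composition of $1$-arrows.*

The last point goes beyond the conjecture, and it is what makes the construction possible.

The difficulty is that $E$ has loops, so Steiner's theory [Ste04] does not lift it to a polygraph. The differential records how many times each cell is used in a boundary, but not how these cells are pasted.

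S. Henry met a similar obstacle in his work on the Simpson conjecture [Hen18]. He needed to control the boundaries of cells in Gray tensor products and cones, for which no manageable formulas are available. His method was to express the required property through a counting function $\delta$, the universal map to an abelian group object, which is compatible with the tensor product. We follow this method. Our objects are defined by universal properties, and the equation on which the construction rests is checked by counting. We only need the top-dimensional part of $\delta$, which is classical and is visible in the chain complex.

Several other ideas are borrowed. Our contractions are a form of the expansions of D. Ara, Y. Lafont and F. Métayer [ALM23], which go back to A. Burroni. Using a cocategory to produce higher compositions is standard, see for example [War12]. The restriction to a base point in 5.1.1 is in the spirit of [Sim98].

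### 1.1 Outline of the proof and plan of the paper

- Subsection 2.3 rewrites $E^{(i)}$ as the result of tensoring the part of $E^{(i-1)}$ in degrees $\geqslant i$ with a fixed complex.
- Section 3 constructs $J=1E$ as the initial $\omega$-category with two contractions. A counting criterion shows that $J\vee J$ also has two contractions, and this makes $J$ a cocategory.
- Section 4 deduces that functors $J\to Y$ are the $1$-arrows of a new strict $\omega$-category $RY$. Performing this construction in dimension $i$ and taking the left adjoint gives a functor $Z_i$. It preserves polygraphs, and on linearisations it is the operation of subsection 2.3. We set $nE=Z_n\cdots Z_1D_1$, where $D_1$ is the walking arrow.
- Section 5 proves contractibility by a Hurewicz argument. This works with any simply connected acyclic polygraph in place of $D_1$, and also applies to Gurski's $3$-category.

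## 2 Preliminaries and definitions

### 2.1 $\omega$-categories and polygraphs

**2.1.1.** All $\omega$-categories are strict, and [ABG+25] is our general reference. The $k$-source and $k$-target are written $\pi_k^-$ and $\pi_k^+$, and the compositions $\#_k$ are in diagrammatic order. An $(n-1)$-arrow is also regarded as an $n$-arrow, and is then called an *identity*. We write $X_{\leqslant n}$ for the sub-$\omega$-category of $n$-arrows. The $n$-globe is $D_n$ and its boundary is $\partial D_n$. The cells of $D_1$ are $0$, $1$ and $e:0\to1$.

We do not distinguish a polygraph from the $\omega$-category it generates, and "cell" always means a generator. Freely attaching cells to a polygraph, in any order of dimension, gives a polygraph. Attaching cells of dimension $>n$ does not change the $n$-arrows.

An $\omega$-category $Y$ is the same as a category enriched in $\omega$-categories, with hom objects $Y(y,y')$. The *suspension* $\Sigma A$ is characterised by the fact that a functor $\Sigma A\to Y$ is a pair of objects $y,y'$ with a functor $A\to Y(y,y')$. The functor $\Sigma$ preserves connected colimits, and $\partial D_n\to D_n$ is $\Sigma^n(\emptyset\to D_0)$.

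The truncation $\tau_nY$ is the $n$-category with the same $(n-1)$-arrows as $Y$, whose $n$-arrows are those of $Y$ modulo zigzags of $(n+1)$-arrows. We put $\tau_\omega Y=Y$.

**2.1.2.** The *weakly invertible* arrows form the largest class with the following property: for each $n$-arrow $u$ in the class, there are an $n$-arrow $\bar u$ in the opposite direction and $(n+1)$-arrows in the class from $u\#_{n-1}\bar u$ and from $\bar u\#_{n-1}u$ to identities. Two parallel arrows are *equivalent* if a weakly invertible arrow joins them. Any two objects count as parallel.

A functor $F:X\to Y$ is a *weak equivalence* if:

- every object of $Y$ is equivalent to some $Fx$;
- for parallel $k$-arrows $x,x'$ of $X$, every $(k+1)$-arrow $Fx\to Fx'$ is equivalent to $Fz$ for some $z:x\to x'$.

**Theorem** ([LMW10]) **:** *These are the weak equivalences of a model structure on $\omega$-categories. Its cofibrations are generated by the maps $\partial D_n\to D_n$, and every object is fibrant.*

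We call $Y$ *contractible* if $Y\to D_0$ is a weak equivalence, hence a trivial fibration. This means that $Y$ is non-empty and that for any parallel $k$-arrows $x,x'$ there is a $(k+1)$-arrow $x\to x'$.

### 2.2 Counting and the Gray tensor product

**2.2.1.** The *linearisation* $\lambda X$ is the following chain complex. The group $\lambda_nX$ is generated by symbols $[x]$, for $x$ an $n$-arrow, subject to $[x\#_ky]=[x]+[y]$ for $k<n$. The differential is $d[x]=[\pi^+_{n-1}x]-[\pi^-_{n-1}x]$, and the augmentation sends every object to $1$.

If $X$ is a polygraph, $\lambda_nX$ is free on the $n$-cells, and $[x]$ counts their occurrences in an expression of $x$. This has the following consequence (see [Hen18, §4.2 and §5.1]).

**Lemma :** *Let $x$ be an $n$-arrow of a polygraph, with $n\geqslant 1$. If $[x]=0$ in degree $n$, then $x$ is an identity.*

**2.2.2.** We use the following properties of the Gray tensor product. They are proved in [Ste04], [AM20, Appendix A] and [Had17, Theorem 1.35], and collected in [Hen18, §5.3].

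**Theorem :** *There is a biclosed monoidal structure $\otimes$ on $\omega$-categories, with unit $D_0$, such that:*

- *$\lambda$ is monoidal, with the sign rule $d(a\otimes b)=da\otimes b+(-1)^{|a|}a\otimes db$.*
- *The pushout-product of $\partial D_r\to D_r$ and $\partial D_m\to D_m$ freely attaches a single cell $t_{r,m}$, of dimension $r+m$.*
- *For an $r$-arrow $x$ of $X$ and an $m$-arrow $y$ of $Y$, the image $x\otimes y$ of $t_{r,m}$ in $X\otimes Y$ satisfies $[x\otimes y]=[x]\otimes[y]$.*
- *If $X$ and $Y$ are polygraphs, so is $X\otimes Y$. Its cells are the $x\otimes y$, for $x$ and $y$ cells.*

We write $[A,-]$ for the right adjoint of $A\otimes-$.

### 2.3 The complex of polarised noncrossing partitions

**2.3.1.** For $c\in\{0,1\}$ put $\bar c=1-c$. Let $W$ be the complex with basis $\psi_m^0,\psi_m^1$ in each degree $m\geqslant0$, and with
$$\partial\psi_0^c=0,\qquad \partial\psi_{m+1}^c=\psi_m^{\bar c}+(-1)^m\psi_m^c .$$

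**Definition :** *For a chain complex $K$ and $i\geqslant1$, let $L_iK$ be equal to $K$ in degrees $<i$, and to $\bigoplus_{p\geqslant i}K_p\otimes W_{n-p}$ in degree $n\geqslant i$. For $x\in K_p$ and $\psi=\psi^c_m$, its differential is*
$$
d(x\otimes\psi)=\begin{cases}(-1)^c\,dx & \text{if } p=i,\ m=0,\\ x\otimes\partial\psi & \text{if } p=i,\ m>0,\\ dx\otimes\psi+(-1)^{p-i}\,x\otimes\partial\psi & \text{if } p>i.\end{cases}\tag{$*$}
$$

We regard $K$ as a subcomplex of $L_iK$ by identifying $x$ with $x\otimes\psi_0^0$ in degrees $\geqslant i$. A basis of $K$ determines a basis of $L_iK$.

**2.3.2. Lemma :** *The inclusion $K\subset L_iK$ induces isomorphisms in homology.*

**Proof :** The complex $W/\mathbb Z\psi_0^0$ has as a basis the elements $\psi^0_{m+1}$ and $\partial\psi^0_{m+1}$ for $m\geqslant0$, so it is chain contractible. Up to a shift, $L_iK/K$ is the tensor product of $K/K_{<i}$ with this complex. $\square$

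**2.3.3.** We recall the definition of $E$ from [Had26, §§1–2]. A *polarised noncrossing partition* $x$ is a noncrossing partition of $\{1,\dots,k\}$ with a bit on each of its $k+1$ gaps. Put $|x|=k+1$. The complex $E$ has basis $s,t$ in degree $0$, and the $x$ with $|x|=p$ in degree $p>0$.

These partitions form an operad, in which $x\circ_iy$ inserts $y$ in the $i$-th gap of $x$. The symbol $\psi_m^c$ denotes the coarsest partition of $\{1,\dots,m\}$ with bits $c0\cdots0$, and $\psi_0^0$ is the unit. The *level* of $x$ is the largest integer that is the minimum of a block or the position of a bit $1$, and is $0$ if there is none. We only use the following two statements. The first is the unique factorisation proved in [Had26, §1], and the second is the definition of the differential.

- The only partition of level $0$ is $\psi_0^0$. For $i\geqslant1$, the map $(x,\psi)\mapsto x\circ_i\psi$ is a bijection onto the partitions of level $i$. Here $x$ ranges over the partitions of level $<i$ with $|x|\geqslant i$, and $\psi$ over the $\psi_m^c$ other than $\psi_0^0$.
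- One has $d\psi_0^0=t-s$. For $x$ and $\psi$ as above, $d(x\circ_i\psi)$ is given by $(*)$, with $\circ_i$ in place of $\otimes$ and $p=|x|$.

Let $E^{(n)}$ be spanned by $s$, $t$ and the partitions of level at most $n$, so that $E^{(\omega)}=E$. By induction on $i$, these two statements give isomorphisms of complexes
$$E^{(0)}\simeq\lambda D_1,\qquad E^{(i)}\simeq L_iE^{(i-1)},$$
which respect the bases and the inclusions.

## 3 The interval $J$

### 3.1 Contractions

**3.1.1.** A functor to the poset $D_1$ is determined by a monotone function on objects. Let $\mu:D_1\otimes D_1\to D_1$ be the functor given by the minimum.

**Definition :** *A cone with vertex $y$ is a functor $h:D_1\otimes X\to Y$ which is constant on $0\otimes X$, with value the object $y$. A contraction of $Y$ is a cone $h:D_1\otimes Y\to Y$ which is the identity on $1\otimes Y$ and satisfies*
$$h\circ(D_1\otimes h)=h\circ(\mu\otimes Y).$$

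For a contraction with vertex $y$, evaluating this equation on $e\otimes0\otimes y$ shows that $h(e\otimes y)$ is an identity. For any $k$-arrow $z$, the $(k+2)$-arrow $h(e\otimes h(e\otimes z))$ is also an identity. Indeed, by the equation it comes from $D_1\otimes D_k$, which has dimension $k+1$.

To a cone $h$ we attach the linear map $H:\lambda_kX\to\lambda_{k+1}Y$ given by $H[z]=[h(e\otimes z)]$. For polygraphs, the equation above can be read on $H$.

**3.1.2. Lemma :** *Let $Y$ be a polygraph and $1\leqslant n\leqslant\omega$. Let $h:(D_1\otimes Y)_{\leqslant n}\to Y$ be constant with value $y$ on $0\otimes Y_{\leqslant n}$, and the inclusion on $1\otimes Y_{\leqslant n}$. Assume that $H[y]=0$ and that $H^2=0$ in degrees $\leqslant n-2$. Then the functors*
$$u=h\circ(D_1\otimes h)\qquad\text{and}\qquad v=h\circ(\mu\otimes Y)$$
*agree on $(D_1\otimes D_1\otimes Y)_{\leqslant n}$.*

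**Proof :** Where one of the first two coordinates is $1$, both functors are $h$. Where the first coordinate is $0$, both are constant at $y$. Where the second coordinate is $0$, the functor $v$ is constant at $y$, and $u$ factors through the $1$-arrow $h(e\otimes y)$. This arrow is an identity by 2.2.1, so $u$ is constant at $y$ too.

The remaining cells are the $w=e\otimes e\otimes z$, and we treat them by induction on dimension. The induction hypothesis shows that $u(w)$ and $v(w)$ have the same source. Moreover $[u(w)]=H^2[z]=0$, and $[v(w)]=0$ because $\lambda_2D_1=0$. By 2.2.1 both arrows are identities, so they are equal. $\square$

### 3.2 Construction and universal property

We put $\psi_{-1}^0=s$ and $\psi_{-1}^1=t$.

**3.2.1. Proposition :** *There is a polygraph $J$, whose cells of dimension $m+1$ are $\psi_m^0$ and $\psi_m^1$ for $m\geqslant-1$, with two contractions $h^0,h^1$. The vertex of $h^c$ is $\psi^c_{-1}$, and for all $m\geqslant-1$:*
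$$h^c(e\otimes\psi_m^{\bar c})=\psi_{m+1}^c,\qquad h^c(e\otimes\psi_m^c)\text{ is an identity}.$$
*In $\lambda J$ one has $d\psi_{m+1}^c=\psi_m^{\bar c}+(-1)^m\psi_m^c$ for all $m\geqslant-1$.*

**Proof :** We construct $J_n=J_{\leqslant n}$ and $h^c:(D_1\otimes J_n)_{\leqslant n}\to J_n$ by induction on $n\geqslant1$. The displayed conditions give
$$H^c\psi_m^{\bar c}=\psi^c_{m+1},\qquad H^c\psi_m^c=0,$$
so Lemma 3.1.2 applies at each stage. For $n=1$ we take $\psi_0^0:s\to t$ and $\psi_0^1:t\to s$, and the conditions define $h^c$.

Assume that $J_n$ and the $h^c$ are constructed. We obtain $J_{n+1}$ by attaching, for each $c$, a cell $\psi_n^c$ whose source and target are $h^c(\pi_n^\pm(e\otimes\psi_{n-1}^{\bar c}))$. To extend $h^c$ as prescribed, we only need to check that it identifies the source and the target of $e\otimes\psi^c_{n-1}$.

This cell is the image under $D_1\otimes h^c$ of the $(n+1)$-cell $w=e\otimes e\otimes\psi_{n-2}^{\bar c}$. The functor $v=h^c\circ(\mu\otimes J_{n-1})$ is defined on the whole of $D_1\otimes D_1\otimes J_{n-1}$. By Lemma 3.1.2,
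$$h^c(\pi_n^\pm(e\otimes\psi_{n-1}^c))=u(\pi_n^\pm w)=v(\pi_n^\pm w)=\pi_n^\pm v(w).$$
Since $J_n$ has dimension $n$, the last term is $v(w)$ for both signs. This completes the induction. The $h^c$ are contractions of $J$ by Lemma 3.1.2 with $n=\omega$.

The formula for $d$ is clear when $m=-1$. For $m\geqslant0$, the sign rule and induction give
$$d\psi_{m+1}^c=dH^c\psi_m^{\bar c}=\psi_m^{\bar c}-H^cd\psi_m^{\bar c}=\psi_m^{\bar c}-(-1)^{m-1}\psi_m^c.\qquad\square$$

**3.2.2.** Write $f=\psi_0^0$ and $g=\psi_0^1$. Applying $h^0$ to the two sides of the square $e\otimes g$, and $h^1$ to those of $e\otimes f$, gives
$$\psi_1^0:1_s\to f\#_0g,\qquad\psi_1^1:1_t\to g\#_0f.$$
In particular $f$ and $g$ are inverse to each other in $\tau_1J$.

**3.2.3. Proposition :** *Let $Y$ be an $\omega$-category with two contractions $k^0,k^1$. There is a unique functor $\varphi:J\to Y$ such that $\varphi\circ h^c=k^c\circ(D_1\otimes\varphi)$ for $c=0,1$.*

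**Proof :** Such a functor must send $\psi^c_{-1}$ to the vertex of $k^c$, and must satisfy
$$\varphi(\psi_n^c)=k^c(e\otimes\varphi(\psi_{n-1}^{\bar c})).$$
This proves uniqueness.

For existence, assume that $\varphi$ is defined by these formulas on $J_{\leqslant n}$, and that the required equations hold on $(D_1\otimes J)_{\leqslant n}$. This is clear for $n=0$. The right-hand side of the formula then has the correct source and target, so $\varphi$ extends to $J_{\leqslant n+1}$.

The equation for $h^c$ holds on the $(n+1)$-cells of $0\otimes J$ and $1\otimes J$, and on $e\otimes\psi_{n-1}^{\bar c}$ by definition. On $e\otimes\psi^c_{n-1}$, its left side is an identity by 3.2.1 and its right side is an identity by 3.1.1. The two sides have the same source, so they are equal. $\square$

Taking $(Y,k^0,k^1)=(J,h^1,h^0)$ gives an involution $\sigma$ of $J$, with $\sigma(\psi_m^c)=\psi_m^{\bar c}$.

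### 3.3 $J$ is a cocategory

**3.3.1.** Let $h:D_1\otimes X\to Y$ be a cone with vertex $y$, and let $a:y'\to y$ be a $1$-arrow. We define a cone $a\cdot h$ with vertex $y'$ as the composite
$$D_1\otimes X\to(D_1\vee D_1)\otimes X\to Y.$$
The first map sends $e$ to the composite of the two copies of $e$. The second map is $D_1\otimes X\to D_1\xrightarrow{a}Y$ on the first half, and $h$ on the second half.

This operation is natural in $X$ and $Y$, and satisfies $1\cdot h=h$ and $(b\#_0a)\cdot h=b\cdot(a\cdot h)$. On an object $x$ one has $(a\cdot h)(e\otimes x)=a\#_0h(e\otimes x)$. In positive degrees, $a\cdot h$ and $h$ have the same linear map $H$, because $\lambda D_1$ vanishes above degree $1$.

**3.3.2.** Let $J^{\vee k}$ be the polygraph made of $k$ copies of $J$ glued end to end. Its objects are $0,\dots,k$, and the $l$-th copy goes from $l-1$ to $l$. We add an index $l$ to the cells and cones of that copy. Define two cones $D_1\otimes J^{\vee k}\to J^{\vee k}$, again called $h^0$ and $h^1$, by giving their restrictions to the $l$-th copy:
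$$(f_1\#_0\cdots\#_0f_{l-1})\cdot h_l^0\qquad\text{and}\qquad(g_k\#_0\cdots\#_0g_{l+1})\cdot h^1_l .$$
These restrictions glue. At an object $l$ shared by two copies, both give $h^0(e\otimes l)=f_1\#_0\cdots\#_0f_l$ and $h^1(e\otimes l)=g_k\#_0\cdots\#_0g_{l+1}$.

**Lemma :** *These two cones are contractions of $J^{\vee k}$.*

**Proof :** They are the identity on $1\otimes J^{\vee k}$. By 3.3.1, $H^c$ vanishes on the vertex, takes its values in the span of the $\psi^c_{m,l}$ with $m\geqslant0$, and vanishes on this span. So Lemma 3.1.2 applies. $\square$

**3.3.3. Theorem :** *Let $\Delta:J\to J\vee J$ be the unique functor commuting with both contractions. Then $\Delta$ is coassociative, and $J\to D_0$ is a counit for it. Moreover $\Delta(f)=f_1\#_0f_2$, and for $m\geqslant 0$:*
$$[\Delta(\psi_m^c)]=\psi_{m,1}^c+\psi_{m,2}^c.$$

**Proof :** We have $\Delta(f)=h^0(e\otimes2)=f_1\#_0f_2$, and likewise $\Delta(g)=g_2\#_0g_1$. The last formula follows by induction from $[\Delta\psi^c_{m+1}]=H^c[\Delta\psi_m^{\bar c}]$.

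We claim that $\Delta\vee J:J^{\vee2}\to J^{\vee3}$ commutes with both contractions. On the first two copies in $J^{\vee3}$, the contractions restrict to $h^0$ and $g_3\cdot h^1$, where $h^0,h^1$ are those of $J^{\vee2}$. On the first copy in $J^{\vee 2}$ they restrict to $h_1^0$ and $g_2\cdot h_1^1$. So the claim holds on this first copy, by the definition of $\Delta$. On the second copy, $\Delta\vee J$ carries $f_1\cdot h_2^0$ to $(f_1\#_0f_2)\cdot h_3^0$ and $h_2^1$ to $h_3^1$, as required.

The case of $J\vee\Delta$ is symmetric. The uniqueness in 3.2.3 now gives $(\Delta\vee J)\Delta=(J\vee\Delta)\Delta$.

Finally, let $q:J^{\vee2}\to J$ collapse the second copy to $t$. On the first copy, $q$ carries $h^0_1$ to $h^0$ and $g_2\cdot h^1_1$ to $h^1$. On the second copy it carries the two cones to the projection $D_1\otimes J\to D_1$ followed by $f=h^0(e\otimes t)$ and by $1_t=h^1(e\otimes t)$, respectively. Hence $q$ commutes with the contractions, and $q\Delta$ is the identity by 3.2.3. The other counit law is symmetric. $\square$

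## 4 Adding inverses in one dimension

### 4.1 The functors $R_i$ and $Z_i$

**4.1.1.** The functor $[A,-]$ preserves products. So for any $\omega$-category $Y$ there is an $\omega$-category $Y^A$ with the same objects as $Y$, and with
$$Y^A(y,y')=[A,Y(y,y')].$$
The functor $Y\mapsto Y^A$ is accessible and preserves limits, so it has a left adjoint $A\odot-$. Comparing universal properties gives natural isomorphisms
$$D_0\odot X\simeq X,\qquad A\odot D_0\simeq D_0,\qquad A\odot\Sigma B\simeq\Sigma(A\otimes B).$$

**4.1.2.** For objects $y,y'$ of $Y$, consider the presheaf
$$A\longmapsto\{\varphi:J\to Y^A\mid\varphi(s)=y,\ \varphi(t)=y'\}.$$
It sends colimits to limits, because each $[-,Y(z,z')]$ does. As the category of $\omega$-categories is locally presentable, this presheaf is represented by an $\omega$-category $RY(y,y')$.

The formula $(\varphi,\varphi')\mapsto(\varphi,\varphi')\circ\Delta$ is natural in $A$, so it defines functors
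$$RY(y,y')\times RY(y',y'')\to RY(y,y'').$$
By Theorem 3.3.3 they are associative, with the constant functors as units. We obtain an $\omega$-category $RY$ with the same objects as $Y$.

The $1$-arrow $\varphi(f)$ of $Y^A$ is a functor $A\to Y(y,y')$. Since $\Delta(f)=f_1\#_0f_2$, evaluation at $f$ defines a natural functor $RY\to Y$.

**4.1.3. Definition :** *Put $R_1=R$. Let $R_{i+1}Y$ have the same objects as $Y$, and hom objects $R_i(Y(y,y'))$.*

For $p\geqslant1$, the $p$-arrows of $RY$ are the functors $D_{p-1}\odot J\to Y$. So $R$ is accessible and preserves limits. By induction the same holds for each $R_i$, which justifies the definition. Let $Z_i$ be the left adjoint of $R_i$.

The functors $RY\to Y$ induce natural functors $R_iY\to Y$, and by adjunction natural functors $X\to Z_iX$. Comparing universal properties again, we get
$$Z_iD_0\simeq D_0,\qquad Z_1\Sigma A\simeq A\odot J,\qquad Z_{i+1}\Sigma A\simeq\Sigma Z_iA.$$
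In particular $Z_iD_i\simeq\Sigma^{i-1}J$.

**4.1.4.** Let $x$ be a $p$-arrow of $R_iY$ with $p\geqslant i$, and let $\psi=\psi_m^c$ with $m\geqslant0$. We define a $(p+m)$-arrow $x(\psi)$ of $Y$, naturally in $Y$.

- If $i=1$, then $x$ is a functor $J\to Y^{D_{p-1}}$. It sends $\psi$ to a functor $D_{p-1}\otimes D_m\to Y(z,z')$, and $x(\psi)$ is the image of $t_{p-1,m}$.
- If $i>1$, then $x$ is a $(p-1)$-arrow of some $R_{i-1}(Y(y,y'))$, and $x(\psi)$ is defined in $Y(y,y')$ by induction.

For a $p$-arrow $x$ of $X$ with $p\geqslant i$, we apply this to the image of $x$ under the unit $X\to R_iZ_iX$. The result is a $(p+m)$-arrow of $Z_iX$, which we write $x\cdot\psi$. The arrow $x\cdot\psi_0^0$ is the image of $x$ under $X\to Z_iX$.

### 4.2 The cells of $Z_iX$

**4.2.1. Proposition :** *If $X$ is a polygraph, so is $Z_iX$. Its cells are the cells of $X$ of dimension $<i$, and the $x\cdot\psi_m^c$ for $x$ a cell of dimension $\geqslant i$, $m\geqslant0$ and $c\in\{0,1\}$. The functor $X\to Z_iX$ is the inclusion of a sub-polygraph.*

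**Proof :** Since $Z_i$ preserves colimits, it suffices to describe its effect on $\partial D_p\to D_p$. For $p<i$ this map is unchanged, by 4.1.3. For $p\geqslant i$, put $r=p-i$. The map then becomes
$$\Sigma^{i-1}(\partial D_r\odot J\to D_r\odot J).$$

The polygraph $J$ is obtained from $\{s,t\}$ by one pushout of $\Sigma(\partial D_m\to D_m)$ for each $\psi_m^c$ with $m\geqslant 0$. The functor $\odot$ preserves colimits in its second variable, and $\partial D_r\odot\{s,t\}=D_r\odot\{s,t\}$. Hence $\partial D_r\odot J\to D_r\odot J$ is a sequential composite of pushouts of the corresponding pushout-products, one for each $\psi_m^c$.

By 4.1.1, each of these is the suspension of the Gray pushout-product of $\partial D_r\to D_r$ and $\partial D_m\to D_m$. By 2.2.2 it freely attaches the single cell $\Sigma t_{r,m}$. After applying $\Sigma^{i-1}$, this cell is $x\cdot\psi_m^c$, where $x$ is the top cell of $D_p$. The last assertion follows from the end of 4.1.4. $\square$

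### 4.3 The linearisation of $Z_iX$

The boundary of $x\cdot\psi$ involves the arrows $y\cdot\psi$ for $y$ the source or target of $x$, which may be an arbitrary composite. We do not compute these arrows, but we can count their cells.

**4.3.1.** Let $a$ be an $r$-arrow of $A$. Let $u$ be an $(m+1)$-arrow of $Y^A$, that is, a functor $A\otimes D_m\to Y(z,z')$. We write $\langle a,u\rangle\in\lambda_{r+m+1}Y$ for the class of $u(a\otimes b)$, where $b$ is the top cell of $D_m$.

**Lemma :** *This defines a bilinear map $\lambda_rA\times\lambda_{m+1}Y^A\to\lambda_{r+m+1}Y$. If $r+m>0$, then*
$$d\langle a,u\rangle=\langle da,u\rangle+(-1)^r\langle a,du\rangle,$$
*where the first term is omitted if $r=0$ and the second if $m=0$.*

**Proof :** Put $T=Y(z,z')$. As $\lambda$ is monoidal, evaluation induces a chain map $\lambda A\otimes\lambda[A,T]\to\lambda T$. The maps $\lambda_qT\to\lambda_{q+1}Y$ commute with $d$ for $q>0$. This gives additivity in $a$, additivity in $u$ for $\#_1,\dots,\#_m$, and the formula for $d$. Additivity for $\#_0$ follows from
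$$(u\#_0u')(a\otimes b)=u(a\otimes b)\#_0u'(a\otimes b).\qquad\square$$

**4.3.2. Lemma :** *Let $p\geqslant i$ and $\psi=\psi_m^c$ with $m\geqslant0$. The function $x\mapsto[x(\psi)]$ induces a linear map $\lambda_pR_iY\to\lambda_{p+m}Y$. Write $\xi\otimes w\mapsto\xi(w)$ for the resulting map on $\lambda_pR_iY\otimes W_m$. If $p+m>i$, then*
$$d(\xi(w))=(d\xi)(w)+(-1)^{p-i}\xi(\partial w),$$
*where the first term is omitted if $p=i$.*

**Proof :** Suppose first that $i=1$. Take $A=RY(y,y')$, and let $\varphi:J\to Y^A$ be the universal element. For a $(p-1)$-arrow $x$ of $A$, naturality in $A$ gives $[x(\psi)]=\langle x,\varphi(\psi)\rangle$. Lemma 4.3.1 then gives additivity for $\#_k$ with $1\leqslant k<p$. Together with 3.2.1, it also gives the formula for $d$.

For $\#_0$, let $x,x':J\to Y^{D_{p-1}}$ be composable. Their composite is $(x,x')\circ\Delta$. By Theorem 3.3.3, the class in $\lambda_{m+1}Y^{D_{p-1}}$ of its value on $\psi$ is the sum of the classes of the values of $x$ and $x'$ on $\psi$. Pairing with the top cell of $D_{p-1}$ gives
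$$[(x\#_0x')(\psi)]=[x(\psi)]+[x'(\psi)].$$

Now let $i>1$. Additivity for $\#_k$ with $k\geqslant1$ and the formula for $d$ follow from the case $i-1$, applied to the $Y(y,y')$. The composition $\#_0$ of $R_iY$ is obtained by applying $R_{i-1}$ to the composition functors of $Y$. So naturality in 4.1.4 gives $(x\#_0x')(\psi)=x(\psi)\#_0x'(\psi)$, which proves additivity for $\#_0$. $\square$

**4.3.3. Theorem :** *For a polygraph $X$, there is a natural isomorphism $L_i\lambda X\simeq\lambda Z_iX$. It is the identity on $\lambda X$, and it sends each basis element $x\otimes\psi$ to the cell $x\cdot\psi$.*

**Proof :** Apply Lemma 4.3.2 to $Y=Z_iX$ and compose with the unit $X\to R_iZ_iX$. This shows that $[x]\otimes\psi\mapsto[x\cdot\psi]$ is a well-defined linear map, and that it respects the last two lines of $(*)$.

For the first line, let $x$ be an $i$-arrow. Then $x\cdot\psi_0^0=x$ and $x\cdot\psi_0^1$ are the images of $f$ and $g$ under a functor $\Sigma^{i-1}J\to Z_iX$, so they go in opposite directions.

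We thus have a chain map, and by Proposition 4.2.1 it is a bijection on bases. $\square$

## 5 Homotopy theoretic aspects

### 5.1 A counting criterion for contractibility

**5.1.1. Proposition :** *Let $P$ be a non-empty polygraph and $n\geqslant2$. Assume that:*

- *(a) for $k<n$ and any parallel $k$-arrows $x,x'$ of $P$, there is a $(k+1)$-arrow $x\to x'$;*
- *(b) every $n$-arrow of $\tau_nP$ is invertible for $\#_{n-1}$;*
- *(c) $H_n(\lambda P)=0$.*

*Then $\tau_nP$ is contractible.*

**Proof :** Put $G=\tau_nP$ and choose an object $s$. Let $B\subset G$ consist of the arrows whose $(n-1)$-source and $(n-1)$-target are $s$. By (b) and the Eckmann–Hilton argument, $B$ is an abelian group, and all the $\#_k$ with $k<n$ coincide with its addition.

By (a), (b) and descending induction on dimension, every arrow of $G$ is weakly invertible. So any two parallel $k$-arrows of $G$ with $k<n$ are equivalent. Since $B$ contains all the $n$-arrows from $s$ to $s$, the inclusion $B\to G$ is a weak equivalence.

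The functor $P\to G$ has the right lifting property against $\partial D_k\to D_k$ for $k\leqslant n$. By attaching cells of dimension $>n$ only, we can therefore factor it as $P\to Q\to G$, with $Q\to G$ a trivial fibration. As $Q$ is cofibrant and all objects are fibrant, $Q\to G$ lifts up to homotopy to a functor $\rho:Q\to B$. This functor is a weak equivalence.

The $n$-arrows of $Q$ are those of $P$. On them $\rho$ is additive, and it identifies the source and target of each $(n+1)$-arrow. So it induces a group homomorphism
$$\lambda_nP/d\lambda_{n+1}P\to B.$$
Because $\rho$ is a weak equivalence, and equivalent $n$-arrows of $B$ are equal, every element of $B$ is $\rho(x)$ for some $n$-arrow $x:s\to s$. The class $[x]$ is a cycle, hence a boundary by (c), so $\rho(x)=0$.

Thus $B=D_0$, and $G$ is contractible. $\square$

**5.1.2.** As a first application, let $\mathcal G$ be the strict $3$-category freely generated by a biadjoint biequivalence [Gur12]. It has the following presentation:

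- two objects $s,t$, and $1$-cells $f:s\to t$ and $g:t\to s$;
- $2$-cells $\beta:1_s\to f\#_0g$ and $\alpha:g\#_0f\to1_t$, and $2$-cells $\bar\beta,\bar\alpha$ in the opposite directions;
- for $\gamma\in\{\alpha,\beta\}$, invertible $3$-cells $u_\gamma:1\to\gamma\#_1\bar\gamma$ and $v_\gamma:\bar\gamma\#_1\gamma\to1$, satisfying the triangle identities;
- invertible $3$-cells $\Phi:1_f\to(\beta\#_0f)\#_1(f\#_0\alpha)$ and $\Psi:(g\#_0\beta)\#_1(\alpha\#_0g)\to1_g$, satisfying the two swallowtail identities. Each of these says that a composite of one whiskering of $\Phi$ and one whiskering of $\Psi$ is an identity.

**Corollary :** *The $3$-category $\mathcal G$ is contractible.*

**Proof :** Write $\mathcal G=\tau_3P$, where $P$ has the cells above, the inverses of the $3$-cells, and one $4$-cell for each relation. Condition (b) holds for $n=3$ by construction. The $2$-category $\tau_2P$ is the walking adjoint equivalence, which is contractible. Since zigzags of $3$-arrows can be straightened using (b), this gives (a).

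In $\lambda_3P/d\lambda_4P$, the relations give $v_\gamma=-u_\gamma$ and $\Psi=-\Phi$. So this group is generated by $u_\alpha$, $u_\beta$ and $\Phi$. Their differentials $\alpha+\bar\alpha$, $\beta+\bar\beta$ and $\alpha+\beta$ are linearly independent, which gives (c). $\square$

### 5.2 Proof of the conjecture

For a polygraph $X$, put $X^{(0)}=X$ and $X^{(n)}=Z_nX^{(n-1)}$, and let $X^{(\omega)}$ be the union of these polygraphs. By 4.2.1, the cells of $X^{(n)}$ that are not in $X^{(n-1)}$ have dimension at least $n$. We call $X$ *simply connected* if the groupoid obtained by inverting all arrows of $\tau_1X$ is contractible.

**5.2.1. Theorem :** *Let $X$ be a polygraph.*

1. *For $n\leqslant\omega$, the inclusion $X\subset X^{(n)}$ induces isomorphisms on the homology of the linearisations.*
2. *For $1\leqslant n<\omega$, every $n$-arrow of $\tau_nX^{(n)}$ is invertible.*
3. *If $X$ is simply connected and $H_k(\lambda X)=0$ for all $k\geqslant2$, then $\tau_nX^{(n)}$ is contractible for every $n\leqslant\omega$.*

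**Proof :** The first point follows from 4.3.3 and 2.3.2, passing to the union for $n=\omega$.

By 4.2.1, each $n$-cell of $X^{(n)}$ is the image of $f$ or $g$ under a functor $\Sigma^{n-1}J\to X^{(n)}$. By 3.2.2 it becomes invertible in $\tau_nX^{(n)}$. Invertible $n$-arrows include the identities and are stable under all compositions, which proves the second point.

We prove the third point by induction on $n$. The case $n=0$ says that $X$ is connected. For $n=1$, the category $\tau_1X^{(1)}$ is a groupoid with the same objects as $X$, and it is generated as a groupoid by the arrows of $X$. So it is contractible.

Let $2\leqslant n<\omega$. We apply Proposition 5.1.1 to $P=X^{(n)}$. Conditions (b) and (c) follow from the first two points. For (a), note that $P$ and $X^{(n-1)}$ have the same $(n-1)$-arrows. The contractibility of $\tau_{n-1}X^{(n-1)}$ therefore gives (a) for $k<n-1$. It also shows that any two parallel $(n-1)$-arrows are joined by a zigzag of $n$-arrows. By (b), each $n$-arrow of $P$ admits an $n$-arrow in the opposite direction, so this zigzag can be replaced by a single arrow.

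Finally, two parallel $k$-arrows of $X^{(\omega)}$ lie in $X^{(k+1)}$. They are joined there by a $(k+1)$-arrow, because $\tau_{k+1}X^{(k+1)}$ is contractible. This settles the case $n=\omega$. $\square$

**5.2.2.** We can now prove Theorem 1.0.1.

**Proof :** Put $nE=D_1^{(n)}$. Thus $0E=D_1$, $1E=J$, and $nE=Z_n\cdots Z_2J$ for finite $n\geqslant2$.

By 4.3.3 and 2.3.3, there are isomorphisms
$$\lambda(nE)\simeq L_n\cdots L_1\lambda D_1\simeq E^{(n)}$$
which respect the bases and the inclusions. A cell $x\cdot\psi$ created at stage $i$ corresponds to the partition $x\circ_i\psi$. Passing to the union gives the case $n=\omega$. This proves the first point.

The involution of $nE$ is $Z_n\cdots Z_2\sigma$, with $\sigma$ as in 3.2.3. These involutions commute with the inclusions because $X\to Z_iX$ is natural, so they also define an involution of $\omega E$. On cells, they exchange $s$ and $t$ and flip the first bit of each partition.

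The third point is Theorem 5.2.1 for $X=D_1$.

The functors $Z_i$ preserve colimits and $D_0$. Hence they carry the cocategory structure of Theorem 3.3.3 to one on each $nE$. By naturality these structures are compatible with the inclusions, and so pass to $\omega E$. They extend the usual structure on $D_1$ because $\Delta(f)=f_1\#_0f_2$. $\square$

### 5.3 Further questions

**5.3.1.** All our results concern strict $\omega$-categories. The definition of $R_i$ only uses a cocategory and a Gray tensor product, so one may hope to repeat it for weak higher categories and obtain a presentation with the same cells. This would require knowing that the pushouts defining $J$ and $J^{\vee k}$ remain pushouts in the weak setting. We have not proved this.

**5.3.2.** We do not claim that $\omega E$ is minimal. Proposition 5.1.1 shows that once the $n$-cells have been made invertible, the remaining $(n+1)$-cells are only needed to kill a homology group. It would be interesting to know how slowly the number of cells of a self-dual contractible polygraph with two objects can grow.
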